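# Two short proofs on the fractional parts of $\xi(p/q)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Kopra proved that a finite union of intervals of arbitrarily small length can contain all the fractional parts $\{\xi(p/q)^n\}$ for some $\xi>0$. They also proved that a finite union of length arbitrarily close to $1$ can fail to do so for every $\xi>0$. Their proofs use cellular automata, a theorem on rational base number systems, and ergodic theory. We prove each statement in a few lines from division with remainder. Both sets are given by explicit formulas, and for the large set this answers a question of Kari and Kopra.

## 1. Known and new results

Throughout, $p>q>1$ are coprime integers and $\alpha=p/q$. We write $\{x\}$ for the fractional part of $x$, and $|S|$ for the total length of a finite union of intervals $S\subseteq[0,1)$. Put
$$Z_{p/q}(S)=\bigl\{\xi>0:\ \{\xi\alpha^n\}\in S\text{ for all }n\ge0\bigr\}.$$
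Mahler [9] asked whether $Z_{3/2}([0,1/2))$ is empty. This leads one to look for small sets $S$ with $Z_{p/q}(S)\neq\emptyset$, and for large sets $S$ with $Z_{p/q}(S)=\emptyset$.

### Previous work

Akiyama, Frougny and Sakarovitch [2] found a set $S$ of length $q/p$ with $Z_{p/q}(S)\ne\emptyset$ when $p\ge2q-1$. Akiyama [1] found arbitrarily small such sets when $p>q^2$.

In the other direction, Flatto, Lagarias and Pollington [4] showed that $Z_{p/q}(S)=\emptyset$ for every interval $S$ of length less than $1/p$. For $p/q=3/2$, Dubickas [3] proved emptiness for a union of two intervals of total length $20/39$.

Kari and Kopra reached both extremes for all $p,q$. Their main results are the following.

> **Theorem (Kari–Kopra [6, Theorem 3.9, Corollary 3.11, Theorem 4.9]).**
>
> **(a)** If $p\ge2q-1$ and $k\ge1$, there is a finite union of intervals $I$ with $|I|\le(q/p)^k$ and $Z_{p/q}(I)\ne\emptyset$.
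>
> **(b)** For every $\varepsilon>0$ there is a finite union of intervals $J$ with $|J|\le\varepsilon$ and $Z_{p/q}(J)\ne\emptyset$.
>
> **(c)** For every $\varepsilon>0$ there is a finite union of intervals $K$ with $|K|\ge1-\varepsilon$ and $Z_{p/q}(K)=\emptyset$.

Their proof of (c) is non-constructive, and they ask for an explicit construction [6, Problem 5.1]. The automata approach was developed further in [7, 8]. I know of no earlier proof of the theorem simpler than that in [6], and of no earlier solution of their problem.

### What is new

We give self-contained elementary proofs of two explicit statements that together contain (a), (b) and (c).

**Theorem 1 (small sets).** *Let $T(m)=\lceil\alpha m\rceil$ for $m\in\mathbb Z$, and let $c=(q-1)/(p-q)$. For $k\ge1$, let $J_k$ be the set of fractional parts of the points of*
$$\bigcup_{j=0}^{q^k-1}\left[\frac{T^k(j)}{p^k},\ \frac{T^k(j)+c}{p^k}\right],$$
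*where $T^k$ is the $k$-th iterate of $T$. Then $Z_{p/q}(J_k)\neq\emptyset$.*

By its definition, $J_k$ is a finite union of intervals with $|J_k|\le c\,(q/p)^k$. The condition $p\ge2q-1$ says exactly that $c\le1$, so (a) follows. Taking $k$ large gives (b). The set consists of $q^k$ arcs modulo $1$, where [6] uses $q^{2k}$ intervals for (a).

**Theorem 2 (large sets).** *Let $r,N\ge1$ be integers, and put $P=p^r$ and $Q=q^r$. Let $K$ be the set of $x\in[0,1)$ for which $Q$ divides at least one of the integers*
$$\lfloor Q^Nx\rfloor,\quad\lfloor PQ^{N-1}x\rfloor,\quad\dots,\quad\lfloor P^{N-1}Qx\rfloor,$$
*but does not divide the first. Then $K$ is a finite union of intervals,*
$$|K|=1-\frac1Q-\Bigl(1-\frac1Q\Bigr)^N,$$
*and for every real $\xi$ there is an integer $m$ with $0\le m<rN$ and $\{\xi\alpha^m\}\notin K$.*

Given $0<\varepsilon<1$, choose $r$ with $Q\ge2/\varepsilon$, and then $N\ge Q\ln(2/\varepsilon)$. Then
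$$|K|\ge1-1/Q-e^{-N/Q}\ge1-\varepsilon.$$
This proves (c) and solves [6, Problem 5.1]. Theorem 2 also gives the exact length of the set, and an explicit bound on the escape time that is independent of $\xi$.

## 2. Proof of Theorem 1

**Step 1: a geometric progression that stays close to an orbit of $T$.** For an integer $m$, the number $\alpha m$ is a multiple of $1/q$, so
$$0\le T(m)-\alpha m\le\frac{q-1}{q}=(\alpha-1)c.$$
Equivalently, $[T(m),\,T(m)+c]\subseteq\alpha\,[m,\,m+c]$. Put $x_n=T^n(1)$. The closed intervals $\alpha^{-n}[x_n,\,x_n+c]$ are therefore nested, and they have a common point $\omega\ge1$. Thus
$$\omega\alpha^n\in[x_n,\,x_n+c]\qquad\text{for all }n\ge0.\tag{1}$$

**Step 2: divide by $q^k$.** For integers $m,u$ we have $T(m+qu)=T(m)+pu$. Given $n\ge0$, write $x_n=j+q^ku$ with $0\le j<q^k$. Applying the identity $k$ times gives
$$x_{n+k}=T^k(j)+p^ku.$$
Hence, by (1) at the index $n+k$,
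$$\frac{\omega}{q^k}\,\alpha^n=\frac{\omega\alpha^{n+k}}{p^k}\in u+\left[\frac{T^k(j)}{p^k},\ \frac{T^k(j)+c}{p^k}\right].$$
Since $u$ is an integer and $n$ was arbitrary, $\omega/q^k\in Z_{p/q}(J_k)$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Put $\beta=P/Q=\alpha^r$. For real $x$, define a digit and a word of length $N$ by
$$d(x)=\lfloor Q^Nx\rfloor\bmod Q,\qquad w(x)=\bigl(d(x),\,d(\beta x),\,\dots,\,d(\beta^{N-1}x)\bigr).$$
For $0\le n<N$, the letter $d(\beta^nx)=\lfloor P^nQ^{N-n}x\rfloor\bmod Q$ is a step function of $x$. It has period $1$, because $Q$ divides $P^nQ^{N-n}$. So $K$ is a finite union of intervals, and for every real $x$,
$$\{x\}\in K\iff w(x)\text{ contains a }0\text{ but does not begin with }0.\tag{2}$$

**Step 1: every orbit leaves $K$.** If $\{\xi\}\notin K$, take $m=0$. Otherwise (2) gives $d(\beta^n\xi)=0$ for some $n<N$. Then $w(\beta^n\xi)$ begins with $0$, so $\{\beta^n\xi\}\notin K$. Take $m=rn$.

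**Step 2: the length of $K$.** Fix $x\in[0,Q^{-N})$, and consider the points
$$y_j=x+jQ^{-N}\in[0,1),\qquad 0\le j<Q^N.$$
We claim that their words are distinct. For $i<j$, write $j-i=Q^nu$ with $Q\nmid u$, so that $0\le n<N$. Then
$$Q^N\beta^ny_j-Q^N\beta^ny_i=\beta^n(j-i)=P^nu.$$
This is an integer, and it is not divisible by $Q$ because $\gcd(P,Q)=1$. Hence $d(\beta^ny_i)\ne d(\beta^ny_j)$, which proves the claim.

There are only $Q^N$ possible words, so each occurs exactly once among the $w(y_j)$. Of these words, $Q^{N-1}$ begin with $0$, and another $(Q-1)^N$ contain no $0$. By (2), exactly $Q^N-Q^{N-1}-(Q-1)^N$ of the points $y_j$ lie in $K$, whatever $x$ is. Integrating this count over $x\in[0,Q^{-N})$ gives
$$|K|=\frac{Q^N-Q^{N-1}-(Q-1)^N}{Q^N}=1-\frac1Q-\Bigl(1-\frac1Q\Bigr)^N.\qquad\blacksquare$$

## 4. Examples for $p/q=3/2$

In Theorem 1 we have $c=1$, $(x_n)=1,2,3,5,8,12,\dots$ and $\omega=1.62227\ldots$. For $k=2$, the values $T^2(0),\dots,T^2(3)$ are $0,3,5,8$. So all fractional parts of $(\omega/4)(3/2)^n$ lie in
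$$J_2=[0,\tfrac19]\cup[\tfrac39,\tfrac49]\cup[\tfrac59,\tfrac69]\cup[\tfrac89,1).$$

In Theorem 2, the choice $r=1$, $N=2$ gives $K=[\frac13,\frac12)\cup[\frac34,\frac56)$, of length $\frac14$. This set never contains both $\{\xi\}$ and $\{3\xi/2\}$. The choice $r=8$, $N=2000$ gives an explicit set of length greater than $0.995$ that contains no orbit.

## 5. Comparison with the earlier proof, and credit

**Small sets.** The proof in [6] builds a cellular automaton that multiplies by $p/q$ in base $pq$. It shows that each column of a space-time diagram determines the columns to its left, and it counts the column words over a special set of digits. It takes the existence of a suitable orbit from [2]. A separate argument then removes the hypothesis $p\ge2q-1$.

In Section 2, the identity $T^k(j+q^ku)=T^k(j)+p^ku$ replaces the automaton and the counting. The orbit is constructed directly, and all $p>q$ are treated at once.

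**Large sets.** The proof in [6] shows that the automaton is strongly mixing, using Hedlund's theorem on measure preservation and an asymptotic count of words. It then applies ergodicity, outer regularity and compactness.

In Section 3, we use digits that are exactly independent and follow them for only $N$ steps. One exact count then replaces all of these tools. The mixing theorem, which is of independent interest, is neither used nor reproved here.

**Sources of the ideas.** The proofs above rely on no cited result, but their ingredients have precedents.

- The constant $\omega$ and the approximation (1) go back at least to Odlyzko and Wilf [10]. The case $k=1$, $p\ge2q-1$ of Theorem 1 is essentially the existence result of [2].
- The identity for $T^k$ and the distinctness of the words $w(y_j)$ are forms of Terras's parity-vector argument for the $3x+1$ map [11]. Real-variable versions modulo $2$ appear in Inselmann [5] and Vasilyev [12, Theorem 3.1].
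- Two ideas are retained from [6]. One is to rescale $\xi$, which appears there as a shift of configurations. The other is to delete a small target together with the points that fail to reach it [6, Lemma 4.4].

The contribution of this note is to show that these elementary ingredients suffice for the whole theorem and yield explicit sets.

## References

1. S. Akiyama, *Mahler's Z-number and 3/2 number systems*, Unif. Distrib. Theory **3** (2008), no. 2, 91–99.
2. S. Akiyama, C. Frougny and J. Sakarovitch, *Powers of rationals modulo 1 and rational base number systems*, Israel J. Math. **168** (2008), 53–91.
3. A. Dubickas, *On the powers of 3/2 and other rational numbers*, Math. Nachr. **281** (2008), 951–958.
4. L. Flatto, J. C. Lagarias and A. D. Pollington, *On the range of fractional parts $\{\xi(p/q)^n\}$*, Acta Arith. **70** (1995), 125–147.
5. M. Inselmann, *Almost all orbits of an analogue of the Collatz map on the reals attain bounded values*, arXiv:2401.17241 (2024).
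6. J. Kari and J. Kopra, *Cellular automata and powers of $p/q$*, arXiv:1710.05737 (2017).
7. J. Kopra, *On the trace subshifts of fractional multiplication automata*, arXiv:2005.05112 (2020).
8. O. Kurganskyy and I. Potapov, *De Bruijn graphs and powers of 3/2* (in Russian), arXiv:1811.02254 (2018).
9. K. Mahler, *An unsolved problem on the powers of 3/2*, J. Austral. Math. Soc. **8** (1968), 313–321.
10. A. M. Odlyzko and H. S. Wilf, *Functional iteration and the Josephus problem*, Glasgow Math. J. **33** (1991), 235–240.
11. R. Terras, *A stopping time problem on the positive integers*, Acta Arith. **30** (1976), 241–252.
12. O. Vasilyev, *Real step maps: a Terras theorem and a map whose orbits almost all diverge*, arXiv:2612.13882 (2026).
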